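\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

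\title{Sharp Bounds on Strong Coresets for $\ell_p$ Subspace Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $m_p(k,\eps)$ be the number of reweighted rows that a matrix needs, in the
worst case, to preserve its $\ell_p$ distance to every subspace of dimension at
most $k$ within a factor $1\pm\eps$. Lin, Mirrokni, and Woodruff proved
$m_p(k,\eps)=\widetilde O_p(k^{\max\{1,p/2\}}\eps^{-2})$ and asked for the
correct joint dependence on $k$ and $\eps$ when $p>2$. We answer this question.
For all $k$ and $\eps$ we show, with no logarithmic factors, that
$m_p(k,\eps)=\Theta_p(k\eps^{-2})$ when $1\le p\le2$, and that
\[
 m_p(k,\eps)=\Theta_p\bigl(\min\{k^{p/2}\eps^{-2},\,k^{(p+1)/2}\eps^{-1}\}
 +k^{p/2-1}\eps^{-2}\bigr)
\]
when $p\ge4$ is an even integer. The latter improves the previous upper bound by
a factor as large as $k$. For every other $p>2$ we prove that
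$k^{p/2}\eps^{-2}$ is optimal up to logarithmic factors.

The upper bounds are existential. They follow from a general reduction: to
sparsify a convex cone of nonnegative vectors, it is enough to control a Gaussian
process on the members of the cone whose entries are all at most one.
\end{abstract}

\section{Introduction}

In $\ell_p$ subspace approximation we are given a matrix $A\in\R^{n\times d}$
with rows $a_1,\dots,a_n$, and we look for a subspace $F$ of dimension at most
$k$ with small
\[
 \cost_A(F)=\sum_{i=1}^n\norm{Q_Fa_i}^p .
\]
Here $P_F$ is the orthogonal projector onto $F$, $Q_F=I-P_F$, and $\norm\cdot$ is
the Euclidean norm. A $(1\pm\eps)$ \emph{strong row coreset} is a weight vector
$w\in\R_{\ge0}^n$ with
\[
 \sum_iw_i\norm{Q_Fa_i}^p=(1\pm\eps)\cost_A(F)
 \qquad\text{whenever }\dim F\le k .
\]
Its size is the number of nonzero weights. We write $m_p(k,\eps)$ for the least
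$m$ such that every matrix, with any $n$ and $d$, has such a coreset of size at
most $m$.

Woodruff and Yasuda~\cite{WY25} found the dependence of $m_p$ on $k$ up to
logarithms. Lin, Mirrokni, and Woodruff~\cite{LMW26} then gave fast
constructions of size
\begin{equation}\label{eq:LMW}
 k\eps^{-2}\log^{O_p(1)}(k/\eps)\quad(1\le p<2),
 \qquad
 O_p\bigl(k^{p/2}\eps^{-2}\log^{p+5}(k/\eps)\bigr)\quad(p>2).
\end{equation}
The first bound was known to be tight up to logarithms when
$k\gtrsim\log(1/\eps)$. For $p>2$, the best lower bound recorded
in~\cite{LMW26} is $\widetilde\Omega(k^{p/2}\eps^{-1}+k\eps^{-2})$, which comes
from~\cite{LWW21,WY23}. Closing this polynomial gap is the open problem of that
paper.

\begin{quote}
\emph{How large must a strong row coreset be, as a function of $k$ and $\eps$
together?}
\end{quote}

\subsection{Related work}

Coresets of size independent of $n$ and $d$ were obtained for general $p$ by
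Sohler and Woodruff~\cite{SW18} using modified points, and by Huang and
Vishnoi~\cite{HV20} using input rows. For $p=2$, the upper bound
$O(k\eps^{-2})$ is due to Cohen et al.~\cite{CEMMP15}.

The special case $d=k+1$ asks for a row-sampling $\ell_p$ subspace embedding. The
classical bounds for that problem~\cite{BLM89,LT91} contain logarithms, which
have gradually been removed. Size $O_p(d^{\max\{1,p/2\}}\eps^{-2})$ is due to
Batson, Spielman, and Srivastava~\cite{BSS12} for $p=2$, Schechtman~\cite{Sch11}
for even $p$, Reis and Rothvoss~\cite{RR26} for $p=1$, and Dai and
Kosov~\cite{DK26} for $1<p<2$. For general $p>2$, Pellegrino and
Teixeira~\cite{PT26} obtain $O_{p,\sigma}(d^{p/2}\eps^{-2-\sigma})$ for every
$\sigma>0$. All of these bounds grow with the ambient dimension.

For $p$ not an even integer, Li~\cite{Li26} proved a lower bound of
$\widetilde\Omega(d\eps^{-2})$ for arbitrary linear embeddings, and asked whether
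$\widetilde\Omega(d^{p/2}\eps^{-2})$ holds for $p>2$. Our lower bounds concern
weighted row subsets only.

\subsection{Our results}

The following theorems hold for all $k\ge1$ and $0<\eps<1/2$. The first removes
every logarithm from both bounds for $p<2$, as well as the restriction on $k$ in
the lower bound.

\begin{theorem}[$1\le p\le2$]\label{thm:small}
For $1\le p\le2$, $\;m_p(k,\eps)=\Theta_p(k\eps^{-2})$.
\end{theorem}

For even $p$, neither of the earlier bounds is correct in general.

\begin{theorem}[Even $p$]\label{thm:even}
For every even integer $p\ge4$,
\[
 m_p(k,\eps)=\Theta_p(1)\cdot
 \begin{cases}
  k^{p/2}\eps^{-2},&\eps\ge k^{-1/2},\\
  k^{(p+1)/2}\eps^{-1},&k^{-3/2}\le\eps\le k^{-1/2},\\
  k^{p/2-1}\eps^{-2},&\eps\le k^{-3/2}.
 \end{cases}
\]
\end{theorem}

For the remaining exponents, the polynomial part of \eqref{eq:LMW} cannot be
improved in any range of parameters.

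\begin{theorem}[Other $p>2$]\label{thm:large}
Let $p>2$ not be an even integer. For every $\sigma>0$,
\[
 \frac{c_p\,k^{p/2}}{\eps^2\log^{(3p+1)/2}(2/\eps)}
 \le m_p(k,\eps)\le
 \frac{k^{p/2}}{\eps^2}
 \min\Bigl\{C_p\log^3\frac{2k}{\eps},\ C_{p,\sigma}\,\eps^{-\sigma}\Bigr\}.
\]
\end{theorem}

The bound involving $\sigma$ uses the main theorem of the preprint~\cite{PT26},
and nothing else here depends on it. With that bound,
$m_p(k,\eps)=\Theta_{p,\eps}(k^{\max\{1,p/2\}})$ for every $p\ge1$.

\subsection{Technical overview}

\paragraph{Flat cost vectors.}
As in~\cite{RR20,RR26,PT26}, we repeatedly delete a constant fraction of the $N$
current rows by partial coloring. Consider the convex cone generated by the
vectors $(\norm{Q_Fa_i}^p)_i$, and call a member \emph{flat} if its entries are
at most one. We show that it suffices to bound $|\ip gh|$ for a Gaussian vector
$g$ and flat $h$. Duality turns such a bound into an error budget that is small
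on an average row, and log-concavity makes the budget uniform. Flat vectors
cannot concentrate on a few rows, and this is why no logarithm appears.

\paragraph{The case $1\le p\le2$.}
On a flat vector, $h\mapsto e^{-h}$ is bi-Lipschitz. Subordination writes
$e^{-h}$, after a bounded correction to $h$, as an average of cosines of linear
forms. We combine this with the low-rank split and Gaussian scalarization used
in~\cite{WY25,LMW26}. One comparison inequality then bounds the width by
$O(\sqrt{kN})$.

\paragraph{The case $p>2$.}
For even $p$ we lift to tensors, following~\cite{Sch11}. The two leading terms
are treated with a Gaussian whose covariance damps the large eigenvalues of a
Gram matrix, an idea from matrix discrepancy~\cite{BJM23}. For general $p$ we
show that the residual of the split has lower order, so that only an ordinary
subspace embedding remains.

\paragraph{Lower bounds.}
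There are about $d^{p/2}$ nearly orthogonal vectors in $\R^d$, a fact already
used in~\cite{LWW21,WY23}. We tensor them with a hard instance of logarithmic
dimension, which forces a coreset to solve every copy separately. For even $p$ no
such small instance exists. There we attach an orthonormal frame to each vector
and read off one coefficient of a polynomial. Derivative information is also used
in~\cite{Li26}.

\subsection{Open problems}

Theorem~\ref{thm:large} is not tight up to constants. We do not know whether
$O_p(k^{p/2}\eps^{-2})$ rows suffice for all $p>2$, even when $d=k+1$. We also do
not give efficient algorithms, so our theorems improve the sizes in~\cite{LMW26}
but do not replace its running-time guarantees.

\paragraph{Organization.}
Section~\ref{sec:prelim} lists the tools, and Section~\ref{sec:flat} proves the
reduction to flat vectors. Sections~\ref{sec:small}--\ref{sec:large} prove the
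three upper bounds. Section~\ref{sec:lower} proves the lower bounds.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Constants in $\lesssim$, $c$, and $C$ depend only on $p$ unless indicated. Scalar
functions and products act on vectors coordinatewise. For $u\in\R^N$ let
$\norm u_{L_s}=(N^{-1}\sum_i|u_i|^s)^{1/s}$. The letters $g$ and $\xi$ denote
independent standard Gaussian vectors, $\gamma_N$ is standard Gaussian measure on
$\R^N$, and $\mu_s=\E|N(0,1)|^s$. Thus $\E|\ip\xi v|^s=\mu_s\norm v^s$.

\subsection{Gaussian processes}

The \emph{width} of $T\subseteq\R^N$ is $\cW(T)=\E\sup_{t\in T}|\ip gt|$. It
satisfies
\[
 \cW(T)\le\inf_{t\in T}\norm t+2\,\E\sup_{t\in T}\ip gt .
\]
We use the following standard facts~\cite{LT91} freely: Gaussian concentration,
the equivalence of moments of Gaussian seminorms, the inequalities of Dudley and
Chevet, the dual Sudakov inequality, and the Sudakov--Fernique comparison. The
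last one implies the contraction principle, which says that applying a
$1$-Lipschitz function coordinatewise to $T$ does not increase $\E\sup\ip gt$.

\begin{definition}
A set $T\subseteq\R^N$ is \emph{$(\lambda,\alpha)$-balanced} if
\[
 \gamma_N\{s:\ |\ip st|\le\lambda N\text{ for all }t\in T\}\ge e^{-\alpha N}.
\]
\end{definition}

By Markov's inequality, $T$ is $(2\cW(T)/N,1)$-balanced. The Gaussian correlation
inequality~\cite{Roy14} states that
$\gamma_N(K\cap K')\ge\gamma_N(K)\gamma_N(K')$ for symmetric convex sets. Hence
both parameters add under Minkowski sums.

\subsection{Coloring and selection}

\begin{theorem}[Partial coloring {\cite[Theorem~6]{RR23}}]\label{thm:pc}
For every $\alpha>0$ there is $C_\alpha$ with the following property. If
$K\subseteq\R^N$ is symmetric and convex and $\gamma_N(K)\ge e^{-\alpha N}$, then
$C_\alpha K\cap[-1,1]^N$ contains a vector with at least $N/2$ coordinates equal
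to $\pm1$.
\end{theorem}

\begin{theorem}[Restricted invertibility~\cite{SS12}]\label{thm:ri}
A nonzero positive semidefinite $M\times M$ matrix $K$ has a principal submatrix
of order at least $\lfloor\tr K/(4\norm K_{\rm op})\rfloor$ whose eigenvalues are
all at least $\tr K/(4M)$.
\end{theorem}

\begin{theorem}[Pellegrino--Teixeira~\cite{PT26}]\label{thm:PT}
Let $p>2$, $\sigma>0$, $0<\eta<1$, $b_1,\dots,b_N\in\R^r$, and
$c_1,\dots,c_N\in\R$. There is $w\ge0$ with at most
$C_{p,\sigma}\eta^{-2-\sigma}r^{p/2}$ nonzero entries such that
$\sum_iw_ic_i=\sum_ic_i$ and
$\sum_iw_i|\ip{b_i}x|^p=(1\pm\eta)\sum_i|\ip{b_i}x|^p$ for all $x\in\R^r$.
\end{theorem}

\section{Coresets from Flat Cost Vectors}\label{sec:flat}

For a matrix $A$ with $N$ rows, let $\cC(A)\subseteq\R^N_{\ge0}$ consist of the
finite nonnegative combinations of the vectors $(\norm{Q_Fa_i}^p)_i$ with
$\dim F\le k$. The set of flat vectors is $\cH(A)=\cC(A)\cap[0,1]^N$.

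\subsection{The reduction}

\begin{theorem}[Flat vectors suffice]\label{thm:flat}
For every $\alpha\ge1$ there is $c_\alpha>0$ such that the following holds for
$m\ge1$ and $0<\eps<1/2$. Suppose that $\cH(A')$ is
$(c_\alpha\eps(m/N)^{1/4},\alpha)$-balanced whenever $A'$ has $N>m$ rows and is
obtained from $A$ by deleting and rescaling rows. Then $A$ has a $(1\pm\eps)$
strong row coreset of size at most $m$.
\end{theorem}

\begin{proof}
Fix such an $A'$. Put $\lambda=c_\alpha\eps(m/N)^{1/4}$ and $\cC=\cC(A')$. For
$u\in\R^N_{\ge0}$ define the symmetric convex set
\[
 K_u=\{s\in\R^N:\ |\ip sh|\le\ip uh\text{ for all }h\in\cC\}.
\]

\emph{Step 1: a budget that is small on average.}
Suppose $|\ip sh|\le\lambda N$ on $\cH(A')$. Then
$\ip sh\le\lambda N\norm h_\infty$ on $\cC$. The right side is the maximum of
$\ip uh$ over $u\ge0$ with $\norm u_1=\lambda N$. By the minimax theorem, a single
such $u$ satisfies $\ip sh\le\ip uh$ on $\cH(A')$, and hence on $\cC$. Add the
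corresponding vector for $-s$, and round the coordinates up to multiples of
$\lambda$. This gives $s\in K_u$ for some $u\in\lambda\mathbb Z_{\ge0}^N$ with
$\norm u_1\le3\lambda N$. There are at most $\binom{4N}N\le e^{3N}$ such vectors
$u$, so one of them has $\gamma_N(K_u)\ge e^{-(\alpha+3)N}$.

\emph{Step 2: rescaling.}
Let $c\in(0,1]^N$. Multiplying row $i$ by $c_i^{1/p}$ replaces $\cC$ by $c\,\cC$.
Apply Step~1 to the rescaled matrix, obtaining $u$ and the associated set $K'_u$.
Then $K_{cu}=cK'_u$. Since every $c_i\le1$, a change of variables gives
\begin{equation}\label{eq:rescale}
 \norm u_1\le3\lambda N,\qquad
 \gamma_N(K_{cu})\ge e^{-(\alpha+3)N}\prod_ic_i .
\end{equation}

\emph{Step 3: a uniform budget.}
The set $\{(u,s):s\in K_u\}$ is convex. By Pr\'ekopa's theorem~\cite{Pre73},
$\Phi(u)=\log\gamma_N(K_u)$ is therefore concave. It is nondecreasing in each
coordinate. It is finite for $u>0$, since $K_u\supseteq\prod_i[-u_i,u_i]$. Let
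$y\ge0$ be a supergradient of $\Phi$ at $u_0=3\lambda\mathbf1$, and let $\bar y$
be the mean of its coordinates. Choose $c_i=\bar y/y_i$ if $y_i>\bar y$, and
$c_i=1$ otherwise. Then $\prod_ic_i\ge e^{-N}$, because $\log t\le t$. The vector
$u$ in \eqref{eq:rescale} satisfies
\[
 \ip y{cu}\le\bar y\norm u_1\le\ip y{u_0}.
\]
Consequently $\Phi(u_0)\ge\Phi(cu)\ge-(\alpha+4)N$.

\emph{Step 4: iteration.}
Theorem~\ref{thm:pc} gives $s\in C_{\alpha+4}K_{u_0}\cap[-1,1]^N$ with at least
$N/2$ coordinates equal to $\pm1$. After replacing $s$ by $-s$ if necessary, at
least $N/4$ of them equal $-1$. The weights $\mathbf1+s$ have support at most
$3N/4$, and they change every cost by a relative error of at most
$3C_{\alpha+4}\lambda$. Starting from $A$, repeat this step until at most $m$ rows
remain. The errors sum to at most
$3C_{\alpha+4}c_\alpha\eps\sum_{j\ge0}(3/4)^{j/4}$. This is below $\eps/2$ when
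$c_\alpha$ is small, so the total distortion is $1\pm\eps$.
\end{proof}

\subsection{A low-rank split for flat vectors}

Flatness lets us choose the split in the maximum norm.

\begin{lemma}\label{lem:split}
Let $A\in\R^{N\times d}$ and $p\ge1$. There are $r\le2k$ and vectors
$\beta_i\in\R^r$ and $e_i\in\R^d$, all of norm at most one, such that every
$h\in\cH(A)$ can be written as a finite sum
\begin{equation}\label{eq:rep}
 h_i=\sum_j\theta_j\norm{L_j\beta_i+Q_je_i}^p .
\end{equation}
Here $\theta_j>0$, $Q_j=I-P_j$ for an orthogonal projector $P_j$ of rank at most
$k$, and $L_j\in\R^{d\times r}$ satisfies $P_jL_j=0$. Moreover,
\begin{equation}\label{eq:bounds}
 \sum_j\theta_j\le2^p,\qquad
 \max_i\sum_j\theta_j\norm{L_j\beta_i}^p\le3^p,\qquad
 \sum_j\theta_j\norm{L_j}_F^p\lesssim k^{p/2}\ \text{ if }p\ge2 .
\end{equation}
\end{lemma}

\begin{proof}
Choose $F_0$ of dimension at most $2k$ minimizing
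$\rho=\max_i\dist(a_i,F_0)$. Scaling $A$ does not change $\cH(A)$, so we may
assume $\rho\in\{0,1\}$. Put $e_i=Q_{F_0}a_i$. Apply John's theorem to the points
$\pm P_{F_0}a_i$ in their span, which has dimension $r\le2k$. It gives
$P_{F_0}a_i=J\beta_i$ for a linear map $J$, where $\norm{\beta_i}\le1$ and
$\sum_ic_i\beta_i\beta_i^\top=I_r$ for some $c_i\ge0$ with $\sum_ic_i=r$.

Let $h_i=\sum_j\theta_j\norm{Q_ja_i}^p\le1$ with $M=\sum_j\theta_j>0$, and put
$L_j=Q_jJ$. If $\rho=0$, replace $(\theta_j,L_j)$ by $(\theta_j/M,M^{1/p}L_j)$.
Now suppose $\rho=1$. The matrix $\bar P=M^{-1}\sum_j\theta_jP_j$ has trace at
most $k$, so its eigenvectors with eigenvalue at least $1/2$ span a space $G$ of
dimension at most $2k$. For every $i$,
\[
 \dist(a_i,G)\le2\norm{(I-\bar P)a_i}
 \le\frac2M\sum_j\theta_j\norm{Q_ja_i}\le2M^{-1/p}.
\]
The choice of $F_0$ now forces $M\le2^p$. This proves the first bound in
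\eqref{eq:bounds}, and Minkowski's inequality gives the second. For the third,
$\norm L_F^2=\sum_ic_i\norm{L\beta_i}^2$, so Jensen's inequality gives
$\norm L_F^p\le r^{p/2-1}\sum_ic_i\norm{L\beta_i}^p$.
\end{proof}

In the next three sections, $B$ and $E$ are the matrices with rows $\beta_i$ and
$e_i$. For each $h\in\cH=\cH(A)$ we fix one representation \eqref{eq:rep}.

\section{The Upper Bound for \texorpdfstring{$1\le p\le2$}{1 <= p <= 2}}
\label{sec:small}

\subsection{A scalar process}

\begin{lemma}\label{lem:scalar}
Let $D\ge1$, let $U\subseteq\R^N$ be a subspace of dimension at most $3D$, and let
$E$ be a matrix with $N$ rows of norm at most one. Let $\chi:\R\to[-1,1]$ be
$1$-Lipschitz. Define
\[
 \nu(u,z)=1+\Bigl(\frac1N\sum_i|u_i|^{1/2}\Bigr)^{1/2}+\frac{\norm z}{\sqrt D},
 \qquad
 S(g)=\sup_{u\in U,\,z}\frac{|\ip g{\chi(u+Ez)}|}{\nu(u,z)} .
\]
Then $\E S^2\lesssim DN$.
\end{lemma}

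\begin{proof}
Let $S_R$ be the supremum of $|\ip g{\chi(u+Ez)}|$ over $\nu(u,z)\le R$. Put
$\Delta(u,u')=(\sum_i|u_i-u_i'|^{1/2})^{1/2}$. Since
$2\min\{t,2\}^2\le6t^{1/2}$ for $t\ge0$,
\[
 \norm{\chi(u+Ez)-\chi(u'+Ez')}^2\le6\Delta(u,u')^2+2\norm{E(z-z')}^2 .
\]
The metric $\Delta$ is the canonical metric of $X_u=\sum_iW_i(u_i)$, where the
$W_i$ are independent fractional Brownian motions of Hurst index $1/4$. By
Sudakov--Fernique,
\[
 \E S_R\lesssim\sqrt N+\E\sup_{u\in U,\ \Delta(u,0)\le R\sqrt N}X_u
 +R\sqrt D\,\E\norm{E^\top g}.
\]
The last term is at most $R\sqrt{DN}$. The metric $\Delta$ is translation
invariant and homogeneous of degree $1/4$. Comparing volumes, a $\Delta$-ball in
$U$ is covered by $(1+2/\eta)^{12D}$ balls of $\eta$ times its radius. Dudley's
inequality bounds the middle term by $O(R\sqrt{DN})$.

Each $S_R$ is $\sqrt N$-Lipschitz in $g$, so its variance is at most $N$. Finally,
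\[
 S\le2\sup_{\ell\ge0}2^{-\ell}S_{2^\ell}
 \le C\sqrt{DN}+2\sum_{\ell\ge0}2^{-\ell}|S_{2^\ell}-\E S_{2^\ell}| .
\]
Taking $L_2$ norms proves the lemma.
\end{proof}

We record the quadratic case for use in Section~\ref{sec:even}.

\begin{corollary}\label{cor:quad}
Let $v_1,\dots,v_N$ have norm at most one, and let $D\ge1$. The vectors
$h=(v_i^\top Xv_i)_i\in[0,1]^N$ with $X\succeq0$ and $\tr X\le D$ form a set of
width $O(\sqrt{DN})$.
\end{corollary}

\begin{proof}
We have $e^{-h_i/2}=\E\cos\ip{v_i}{X^{1/2}\xi}$ and
$\E\norm{X^{1/2}\xi}\le\sqrt D$. Lemma~\ref{lem:scalar} with $U=\{0\}$ bounds the
width of the vectors $e^{-h/2}$. The logarithm is Lipschitz on $[e^{-1/2},1]$, so
contraction finishes the proof.
\end{proof}

\subsection{The width of the flat vectors}

\begin{proposition}\label{prop:small}
For $1\le p\le2$, $\;\cW(\cH)\lesssim\sqrt{kN}$.
\end{proposition}

\begin{proof}
For $t\ge0$ write $t^p=\phi_1(t)+\phi_2(t)$, where
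$\phi_1(t)=(1+t^2)^{p/2}-1\in[0,t^p]$. Split \eqref{eq:rep} accordingly as
$h=h^{(1)}+h^{(2)}$. We use Lemma~\ref{lem:scalar} with $D=k$ and with $U$ equal
to the span of $E\xi$ and the columns of $B$. This subspace has dimension at most
$2k+1$. Denote the supremum in the lemma by $S(g,\xi)$, and put
$\bar S(g)=(\E_\xi S(g,\xi)^2)^{1/2}$. Then $\E\bar S\lesssim\sqrt{kN}$.

\emph{The bounded part.}
Let $\zeta$ be a standard Gaussian scalar, and set
\[
 \chi(s)=1+\bigl(|s|^p-\E|s+\zeta|^p\bigr)/\mu_p .
\]
Then $\E\chi(t\zeta)=\phi_2(t)$. The inequalities
$0\le|s+\zeta|^p+|s-\zeta|^p-2|s|^p\le2|\zeta|^p$ show that $0\le\chi\le1$. The
derivatives of $|\cdot|^p$ at $s$ and $s+\zeta$ differ by at most
$2p|\zeta|^{p-1}$, so $\chi$ is $O(1)$-Lipschitz. Now
\[
 h^{(2)}=\sum_j\theta_j\,\E_\xi\chi(u_j+Ez_j),
 \qquad u_j=BL_j^\top\xi+E\xi,\quad z_j=-P_j\xi .
\]
We have $\E\nu(u_j,z_j)^2\lesssim1+N^{-1}\sum_i\norm{L_j\beta_i}^p$. Apply the
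lemma to a constant multiple of $\chi$. Cauchy--Schwarz and \eqref{eq:bounds} give
$|\ip g{h^{(2)}}|\lesssim\bar S(g)$ for all $h\in\cH$.

\emph{The smooth part.}
The function $y\mapsto(1+y)^{p/2}-1$ is a Bernstein function~\cite{SSV12}. Hence
there are independent positive random variables $\tau_j$ with
\[
 \E e^{-y\tau_j}=\exp\bigl(-\theta_j((1+y)^{p/2}-1)\bigr),
 \qquad \E\tau_j=p\theta_j/2 .
\]
Take independent standard Gaussian vectors $\xi_j$, and put
\[
 \tau=2\sum_j\tau_j,\qquad
 \xi=\tau^{-1/2}\sum_j\sqrt{2\tau_j}\,\xi_j,\qquad
 x=\sum_j\sqrt{2\tau_j}\,L_j^\top\xi_j,\qquad
 z=-\sum_j\sqrt{2\tau_j}\,P_j\xi_j .
\]
The vector $\xi$ is standard Gaussian, so its law does not depend on $h$. Let
$u=Bx+\sqrt\tau E\xi$. The $i$th entry of $u+Ez$ is
$\sum_j\sqrt{2\tau_j}\ip{\xi_j}{L_j\beta_i+Q_je_i}$. Averaging first over the
$\xi_j$ and then over the $\tau_j$ gives
\begin{equation}\label{eq:cos}
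 \E\cos(u+Ez)=e^{-h^{(1)}} .
\end{equation}

We claim that $\E\nu(u,z)^2\lesssim1$. First, $\E\tau\lesssim1$ and
$\E\norm z^2\le k\,\E\tau$. Next let $V_i=\sum_j\tau_j\norm{L_j\beta_i}^2$. By
\eqref{eq:bounds}, $\E e^{-yV_i}\ge1-3^py^{p/2}$. Therefore
$\Pr[V_i>t]\lesssim t^{-p/2}$, and $\E V_i^{1/4}\lesssim1$. It follows that
$\E|u_i|^{1/2}\lesssim\E V_i^{1/4}+\E\tau^{1/4}\lesssim1$, which proves the claim.

Now use the lemma with $\chi=\cos$. By \eqref{eq:cos} and Cauchy--Schwarz,
$|\ip g{e^{-h^{(1)}}}|\lesssim\bar S(g)$ for all $h\in\cH$. Since
$0\le h^{(1)}\le1$, contraction transfers this width bound to the vectors
$h^{(1)}$.
\end{proof}

Theorem~\ref{thm:flat} with $m=Ck\eps^{-2}$ now gives the upper bound in
Theorem~\ref{thm:small}.

\section{The Upper Bound for Even \texorpdfstring{$p$}{p}}\label{sec:even}

\begin{proposition}\label{prop:even}
Let $p=2q$ for an integer $q\ge2$. Then $\cW(\cH)\lesssim\sqrt{k^qN}$. Moreover,
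$\cH$ is $(\lambda,2)$-balanced for some
$\lambda\lesssim k^{q+1/2}/N+\sqrt{k^{q-1}/N}$.
\end{proposition}

\begin{proof}
For one term $(L,P)$ of \eqref{eq:rep}, write
$\norm{L\beta_i+Qe_i}^2=T_i+Y_i$, where
\[
 T_i=\norm{L\beta_i}^2,\qquad
 Y_i=2\ip{L\beta_i}{e_i}-\norm{Pe_i}^2+\norm{e_i}^2 .
\]
Put $\kappa=k+\norm L_F^2$. Then $Y_i=\ip{\omega_i}y$, with
\[
 \omega_i=(e_i\beta_i^\top,\ e_ie_i^\top,\ \norm{e_i}^2)/\sqrt3,
 \qquad y=\sqrt3\,(2L,\,-P,\,1).
\]
We have $\norm{\omega_i}\le1$, $\norm y^2\lesssim\kappa$, $T_i\le\kappa$, and
$Y_i^2\lesssim1+T_i$. A subscript $j$ will indicate the term. By \eqref{eq:bounds}
and H\"older's inequality, for real $0\le\ell\le q$,
\begin{equation}\label{eq:moments}
 \sum_j\theta_j\kappa_j^\ell\lesssim k^\ell,\qquad
 \sum_j\theta_j(1+T_{ji})^\ell\lesssim1 .
\end{equation}

\emph{Products of quadratic forms.}
Let $v_i=(\beta_i,\omega_i,1)/\sqrt3$. Each of $T_i$, $Y_i^2$, and $(Y_i\pm1)^2$
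is a positive semidefinite form in $v_i$ with trace $O(\kappa)$ and value
$O(1+T_i)$. A product of $\ell\le q$ of them is a positive semidefinite form in
$v_i^{\otimes\ell}$ with trace $O(\kappa^\ell)$ and value $O((1+T_i)^\ell)$. Sum a
fixed such product over $j$ with weights $\theta_j$. By \eqref{eq:moments} and
Corollary~\ref{cor:quad}, the resulting vectors form a set of width
$O(\sqrt{k^\ell N})$.

Since $4Y=(Y+1)^2-(Y-1)^2$, the power $(T+Y)^q$ is a fixed linear combination of
products with $\ell=q$. This proves the first claim. Similarly,
\[
 (T+Y)^q=T^q+qT^{q-1}Y+R,\qquad
 R=Y^2\sum_{a=2}^q\binom qaT^{q-a}Y^{a-2},
\]
and $R$ is a combination of products with $\ell=q-1$. Thus the vectors
$\sum_j\theta_jR_j$ have width $O(\sqrt{k^{q-1}N})$.

\emph{A damped Gaussian.}
Let $G$ be the sum of the Gram matrices of the two families
$(\beta_i^{\otimes2q})_i$ and $(\beta_i^{\otimes(2q-2)}\otimes\omega_i)_i$. Then
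$\tr G\le2N$. Let $g'$ be a centered Gaussian vector with covariance
$\Sigma=(I+G)^{-1}$. Its density is at most $\det(I+G)^{1/2}\le e^N$ times the
standard one. It therefore suffices to show that, with probability at least $1/2$,
\begin{equation}\label{eq:evengoal}
 \sup_{h\in\cH}|\ip{g'}h|\lesssim k^{q+1/2}+\sqrt{k^{q-1}N}.
\end{equation}
Since $\Sigma\preceq I$, the term $R$ satisfies this bound with probability $0.9$.
Since $\Sigma^{1/2}G\Sigma^{1/2}\preceq I$, both random tensors
\[
 \sum_ig_i'\beta_i^{\otimes2q},\qquad
 \sum_ig_i'\beta_i^{\otimes(2q-2)}\otimes\omega_i
\]
have covariance at most the identity.

\emph{The term $T^q$.}
On the unit ball of $\R^r$, the process $\sum_ig'_i\ip{\beta_i}x^{2q}$ has
increments of standard deviation at most $2q\norm{x-x'}$. By Sudakov--Fernique,
its absolute supremum is $O(\sqrt k)$ with probability $0.9$. Also
$\mu_{2q}T_i^q=\E\ip{\beta_i}{L^\top\xi}^{2q}$ and
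$\E\norm{L^\top\xi}^{2q}\lesssim\kappa^q$. On this event, \eqref{eq:moments} gives
\begin{equation}\label{eq:top}
 \sum_j\theta_j|\ip{g'}{T_j^q}|\lesssim k^{q+1/2}.
\end{equation}

\emph{The term $T^{q-1}Y$.}
Define a polynomial map and a norm on $\R^r$ by
\[
 Z(x)=\sum_ig_i'\ip{\beta_i}x^{2q-2}\omega_i,\qquad
 \norm x_*=\norm{Bx}_{4q-4}+k^{1/(4q-4)}\norm x .
\]
Suppose $\norm x_*\le1$. Then $\E\norm{Z(x)}^2\le1$, because $\Sigma\preceq I$.
Every unit linear functional of $Z(x)$ has variance at most
$\norm x^{4q-4}\le1/k$. Hence $\Pr[\norm{Z(x)}>1+t]\le e^{-kt^2/2}$. By
polarization, the supremum of $\norm{Z(x)}$ over the unit ball of $\norm\cdot_*$
is at most twice its maximum over a net of size $C^r$. A union bound shows that,
with probability $0.9$, we have $\norm{Z(x)}\lesssim\norm x_*^{2q-2}$ for all $x$.
On this event,
\begin{align*}
 |\ip{g'}{T^{q-1}Y}|
 &=\mu_{2q-2}^{-1}\,|\E_\xi\ip y{Z(L^\top\xi)}|\\
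 &\lesssim\sqrt\kappa\,\Bigl[\Bigl(\sum_iT_i^{2q-2}\Bigr)^{1/2}
   +\sqrt k\,\kappa^{q-1}\Bigr]
 \le\Bigl(\kappa^{q-1}\sum_iT_i^q\Bigr)^{1/2}+\kappa^q .
\end{align*}
The last step uses $T_i\le\kappa$ and $q\ge2$. Summing over $j$, Cauchy--Schwarz
and \eqref{eq:moments} give $O(\sqrt{k^{q-1}N}+k^q)$. The three events together
imply \eqref{eq:evengoal}.
\end{proof}

Applying Theorem~\ref{thm:flat} to each claim gives
\[
 m_p(k,\eps)\lesssim
 \min\bigl\{k^q\eps^{-2},\ k^{q+1/2}\eps^{-1}+k^{q-1}\eps^{-2}\bigr\}.
\]
This is the upper bound in Theorem~\ref{thm:even}.

\section{The Upper Bound for General \texorpdfstring{$p>2$}{p > 2}}
\label{sec:large}

Write $h=h^0+h^1$, where $h_i^0=\sum_j\theta_j\norm{L_j\beta_i}^p$. Let $\cH^0$
and $\cH^1$ be the sets of these two parts as $h$ ranges over $\cH$.

\subsection{The residual has lower order}

\begin{lemma}\label{lem:residual}
For $p>2$,
\[
 \cW(\cH^0)\lesssim\sqrt{k^{p/2}N}\,\log^{3/2}(2N),\qquad
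 \cW(\cH^1)\lesssim\sqrt{k^{\max\{1,(p-1)/2\}}N}\,\log^{3/2}(2N).
\]
\end{lemma}

\begin{proof}
We use the following standard chaining estimate. Let $\norm\cdot_\circ$ be the
maximum absolute value of $O(N)$ linear functionals of norm at most one. Let
$\Psi$ map a subset of a Euclidean ball of radius $R$ into $\R^N$, with
$\Psi(0)=0$ and $\norm{\Psi(v)-\Psi(v')}\le\Lambda\norm{v-v'}_\circ$. Then the
image of $\Psi$ has width
\begin{equation}\label{eq:chain}
 O\bigl(\Lambda R\log^{3/2}(2N)\bigr).
\end{equation}
Indeed, the logarithm of the covering number at scale $\eta R$ is
$O(\eta^{-2}\log(2N))$ by the dual Sudakov inequality, and $O(N\log(3/\eta))$ by
volume. Split Dudley's integral at $\eta=N^{-1/2}$.

Let $\phi(s)=|s|^p$, and fix $f\in\R^N$ with $\norm f_{L_{4p}}\le1$. For
$(x,z,t)\in\R^r\times\R^d\times\R$, put $u=Bx$ and $y=Ez$, and define
\begin{align*}
 \nu(x,z,t)&=\max\bigl\{\norm x/\sqrt k,\ \norm z/\sqrt k,\ |t|,\
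   \norm u_{L_p},\ \norm y_{L_{4p}}\bigr\},\\
 \Psi(x,z,t)&=\phi(u+y+tf)-\phi(u)-\phi'(u)y .
\end{align*}
Consider a point of the convex set $\{\nu\le1\}$, and let $\rho=1+|y|+|f|$. Then
$\norm u_\infty\le\sqrt k$ and $\norm\rho_{L_{4p}}\le3$. The partial derivatives
of $\Psi_i$ with respect to $u_i$, $y_i$, and $\sqrt k\,t$ are all
$O((|u_i|+\rho_i)^{p-2}\rho_i^2)$. H\"older's inequality, with $s=2p/(p-1)$, gives
\[
 \norm{(|u|+\rho)^{p-2}\rho^2}_{L_2}
 \lesssim1+\norm{|u|^{p-2}}_{L_s}\lesssim k^{\max\{0,p-3\}/4}.
\]
Apply \eqref{eq:chain} in the variables $(x,z,\sqrt k\,t)$. The functionals are
the $u_i$, the $y_i$, and $\sqrt k\,t$, and $R=\sqrt{3k}$. We conclude that
$S=\sup_{\nu\le1}|\ip g\Psi|$ has $L_2$ norm at most the bound claimed for
$\cH^1$.

Given $\xi$, take $t=\norm{E\xi}_{L_{4p}}$ and $f=E\xi/t$, with $f=0$ if $t=0$.
This $f$ does not depend on $h$. For the $j$th term of \eqref{eq:rep}, take
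$x=L_j^\top\xi$ and $z=-P_j\xi$. These two vectors are independent because
$P_jL_j=0$, so $\E[\phi'(u)y]=0$. Therefore
\[
 \E_\xi\Psi_i=\mu_p\bigl(\norm{L_j\beta_i+Q_je_i}^p-\norm{L_j\beta_i}^p\bigr).
\]
By homogeneity, $|\ip g\Psi|\le S\nu^p$. Equivalence of Gaussian moments gives
\[
 (\E_\xi\nu^{2p})^{1/2}\lesssim
 1+k^{-p/2}\norm{L_j}_F^p+\frac1N\sum_i\norm{L_j\beta_i}^p .
\]
By Cauchy--Schwarz and \eqref{eq:bounds},
$|\ip g{h^1}|\lesssim(\E_\xi S^2)^{1/2}$ for all $h\in\cH$. This proves the bound
for $\cH^1$.

For $\cH^0$, repeat the argument with $\Psi=\phi(u)$. On $\{\nu\le1\}$ we have
$\norm{\phi'(u)}_{L_2}\lesssim k^{(p-2)/4}$, which gives the stated width.
\end{proof}

Theorem~\ref{thm:flat} now yields
$m_p(k,\eps)\lesssim k^{p/2}\eps^{-2}\log^3(2k/\eps)$.

\subsection{Removing the logarithm of \texorpdfstring{$k$}{k}}

Fix $0<\sigma\le1$, and let constants depend on $\sigma$. For $N\ge k^{p/2}$, put
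$\eta=C_1(k^{p/2}/N)^{1/(2+2\sigma)}$ with $C_1$ large.

\begin{lemma}\label{lem:blackbox}
The set $\cH^0$ is $(4\cdot3^p\eta,4)$-balanced.
\end{lemma}

\begin{proof}
Let $K=\{s:|\ip sh|\le2\cdot3^p\eta N\text{ for all }h\in\cH^0\}$. Recall that
$\cH^0\subseteq[0,3^p]^N$. If $\eta\ge1$, then $K\supseteq[-1,1]^N$ and the claim
follows. So assume $\eta<1$.

For $s\in[0,1]^N$, apply Theorem~\ref{thm:PT} with $b_i=s_i^{1/p}\beta_i$ and
$c_i=s_i$, and multiply the weights by $s$. This gives $w\ge0$ with
$\norm w_1\le N$ and with at most
$m_0=\lceil C\eta^{-2-\sigma}k^{p/2}\rceil$ nonzero entries. Every $h\in\cH^0$ is
a nonnegative mixture of vectors $|Bx|^p$, so
$|\ip{s-w}h|\le\eta\ip sh\le3^p\eta N$. Round $w$ down to multiples of
$\eta N/m_0$. The rounded vector $w'$ satisfies $s\in w'+K$.

For large $C_1$ we have $m_0\log(2e/\eta)\le N$. The number of possible vectors
$w'$ is then at most $2^N(2e/\eta)^{m_0}\le(2e)^N$. Hence some translate of $K$
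meets $[0,1]^N$ in volume at least $(2e)^{-N}$. Subtracting a point of this
intersection shows that $2K\cap[-1,1]^N$ has at least the same volume. The
Gaussian density on $[-1,1]^N$ is at least $(2\pi e)^{-N/2}$, so
$\gamma_N(2K)\ge e^{-4N}$.
\end{proof}

Since $\max\{1,(p-1)/2\}<p/2$, Lemma~\ref{lem:residual} gives
$\cW(\cH^1)\lesssim\eta N$. To see this, split $\log N$ into $\log k^{p/2}$ and
$\log(N/k^{p/2})$, and absorb each part into the corresponding power. By the
correlation inequality, $\cH$ is $(O(\eta),5)$-balanced. Theorem~\ref{thm:flat}
gives $m_p(k,\eps)\lesssim k^{p/2}\eps^{-2-2\sigma}$. As $\sigma$ is arbitrary,
both upper bounds in Theorem~\ref{thm:large} follow.

\section{Lower Bounds}\label{sec:lower}

\subsection{Two special cases}

\begin{lemma}\label{lem:reduce}
Each of the following families of sums can be preserved within $1\pm\eps$ by
nonnegative weights with support at most $m_p(k,\eps)$.
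\begin{enumerate}
\item[(i)] The sums $\sum_i|\ip{a_i}x|^p$ over all $x$, where $a_i\in\R^{k+1}$.
\item[(ii)] The sums $\sum_i\norm{e_i-Lb_i}^p$ over all linear maps $L$, where
$b_i\in\R^k$ and the $e_i$ are unit vectors of any dimension.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), query $F=x^\perp$, as in~\cite{WY23}. For (ii), take a coreset for the
rows $(b_i,\eta e_i)$ and query $F=\{(x,\eta Lx):x\in\R^k\}$. The distance from
row $i$ to $F$, divided by $\eta$, tends to $\norm{e_i-Lb_i}$ as $\eta\to0$. The
query $L=0$ bounds the weights uniformly in $\eta$. A subsequential limit of the
weights has the required properties.
\end{proof}

\begin{proposition}\label{prop:basic}
For every $p\ge1$, $\;m_p(k,\eps)\gtrsim k\eps^{-2}$.
\end{proposition}

\begin{proof}
The identity matrix in (i) gives $m_p(k,\eps)\ge k$, so assume that $\eps$ is
small. Let $n$ be even, and let $f_0$ and $f_{jl}$, for $j\le k$ and $l\le n$, be
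orthonormal. Use (ii) with the pairs $(b_j,f_{jl})$, where $b_1,\dots,b_k$ is the
standard basis of $\R^k$.

Suppose that at most $kn/4$ weights are nonzero. Call block $j$ \emph{light} if it
has at most $n/2$ nonzero weights. At least half of the blocks are light. Let $W$
be their total weight. All queries below have $Lb_j=0$ on the other blocks, and
their true costs are at most $2^pkn$.

First compare $L=0$ with the query $Lb_j=f_0$ on light blocks. This shows that $W$
differs from the number of rows in light blocks by $O(\eps kn)$. Hence $W\ge kn/4$.

Next, for each light block choose signs $s_{jl}$ that sum to zero and equal $+1$
on the support of the weights. The two queries
$Lb_j=\pm n^{-1/2}\sum_ls_{jl}f_{jl}$ have the same true cost. Their weighted
costs differ by
\[
 W\bigl[(2+2n^{-1/2})^{p/2}-(2-2n^{-1/2})^{p/2}\bigr]\gtrsim k\sqrt n .
\]
Thus $k\sqrt n\lesssim\eps kn$, which is false when $n$ is a small constant
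multiple of $\eps^{-2}$.
\end{proof}

This completes the proof of Theorem~\ref{thm:small}.

\subsection{Tensor products}

\begin{lemma}\label{lem:tensor}
Let $p>2$ and $ds\le k+1$. Suppose that $v_1,\dots,v_n\in\R^s$ need at least $m$
nonzero weights to preserve $\sum_l|\ip{v_l}y|^p$ within $1\pm5\eps/3$ for all
$y$. Then $m_p(k,\eps)\gtrsim d^{p/2}m$.
\end{lemma}

\begin{proof}
Independent uniform unit vectors in $\R^d$ satisfy
$\E|\ip u{u'}|^p\lesssim d^{-p/2}$. Draw $\lceil cd^{p/2}\rceil$ of them, and keep
those with
\[
 \sum_{j'\ne j}|\ip{u_j}{u_{j'}}|^p\le1/4 .
\]
For small $c$, Markov's inequality shows that at least half remain in some outcome.

Let $w$ be the weights from Lemma~\ref{lem:reduce}(i) for the rows
$u_j\otimes v_l$. Fix $y$, and put
\[
 V=\sum_l|\ip{v_l}y|^p,\qquad \Delta_j=\sum_l(w_{jl}-1)|\ip{v_l}y|^p .
\]
Choose $j$ maximizing $|\Delta_j|$. The query $u_j\otimes y$ gives
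\[
 \tfrac34|\Delta_j|
 \le\Bigl|\sum_{j'}|\ip{u_j}{u_{j'}}|^p\Delta_{j'}\Bigr|\le\tfrac54\eps V .
\]
So every block has relative error at most $5\eps/3$ for every $y$. Each block
therefore contains at least $m$ nonzero weights.
\end{proof}

Taking $s=n=1$ gives $m_p(k,\eps)\gtrsim k^{p/2}$ for all $\eps<1/2$. In the two
remaining lower bounds we may thus assume that $\eps$ is below any given constant.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:large}]
We use a Gaussian version of the spectral argument in~\cite{LWW21}. Choose $n$
unit vectors $v_l\in\R^s$, with $s=O(\log n)$ and $|\ip{v_l}{v_{l'}}|\le1/2$ for
$l\ne l'$. Let $c_j$ be the coefficients of $|t|^p$ in the orthonormal Hermite
basis. For even $j$,
\[
 c_j=\mu_p\,p(p-2)\cdots(p-j+2)/\sqrt{j!}\,,\qquad
 \frac{c_{j+2}^2}{c_j^2}=\frac{(j-p)^2}{(j+1)(j+2)} .
\]
Since $p$ is not an even integer, $c_j^2\asymp j^{-p-3/2}$ for even $j\ge2$.

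Every matrix $(\ip{v_l}{v_{l'}}^j)_{l,l'}$ is positive semidefinite. For
$j\ge\log_2(2n)$ it is at least $I/2$, by diagonal dominance. Given weights $w$,
put $\delta=w-\mathbf1$. Then
\[
 \E\Bigl(\sum_l\delta_l|\ip{v_l}\xi|^p\Bigr)^2
 =\sum_jc_j^2\sum_{l,l'}\delta_l\delta_{l'}\ip{v_l}{v_{l'}}^j
 \gtrsim\frac{\norm\delta^2}{\log^{p+1/2}n}.
\]
If $w$ has relative error at most $5\eps/3$, the left side is $O(\eps^2n^2)$. If
at most half of the weights are nonzero, then $\norm\delta^2\ge n/2$. These two
conditions are incompatible for
$n=\lfloor c\eps^{-2}\log^{-p-1/2}(1/\eps)\rfloor$.

When $k\ge s$, Lemma~\ref{lem:tensor} with $d=\lfloor k/s\rfloor$ gives
$m_p(k,\eps)\gtrsim(k/s)^{p/2}n$. When $k<s$, Proposition~\ref{prop:basic} gives
the same bound. Since $s=O(\log(1/\eps))$, the theorem follows.
\end{proof}

\subsection{Even exponents}

Let $p\ge4$ be even and $d=\lfloor(k+1)/2\rfloor$. We first need an estimate for
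$M$ independent uniformly random orthonormal frames $(v_{jl})_{l\le n}$ in $\R^d$,
where $n\le d$:
\begin{equation}\label{eq:frames}
 \E\sup_{\norm y\le1}\Bigl(\sum_{j,l}|\ip{v_{jl}}y|^p\Bigr)^{1/p}
 \lesssim1+(Mn)^{1/p}d^{-1/2}.
\end{equation}
For vectors with independent $N(0,1/d)$ entries, this is Chevet's inequality. To
pass to frames we use the polar decomposition $G=O|G|$ of each $d\times n$
Gaussian block, as in~\cite{MP81}. The factor $O$ is a uniform frame independent
of $|G|$, so $\E[G\mid O]=aO$ with $a=\E\tr|G|/n$. We have $\E\tr|G|^2=n$ and
$\E\tr|G|^4\le3n$, so H\"older's inequality gives $a\ge1/\sqrt3$. Jensen's
inequality now proves \eqref{eq:frames}.

\begin{lemma}\label{lem:riesz}
For every integer $M$ with $d^{p/2}\le M\le d^{p-1}$, there is a family $\cB$ of
between $cM$ and $M$ unit vectors in $\R^d$ such that
\[
 K:=\bigl(\ip b{b'}^{p-1}\bigr)_{b,b'\in\cB}\succeq cI,\qquad
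 \sup_{\norm x\le1}\sum_{b\in\cB}\ip bx^p\lesssim Md^{-p/2}.
\]
\end{lemma}

\begin{proof}
Draw $M$ uniform unit vectors. Their matrix $K$ is a Gram matrix with unit
diagonal, and $\E\tr K^2\le M+CM^2d^{-(p-1)}\lesssim M$. By \eqref{eq:frames} with
$n=1$ and Markov's inequality, some outcome satisfies both the second conclusion
and $\tr K^2\le C_0M$. Truncate the eigenvalues of $K$ at $C_0$ to obtain
$K'\preceq K$. Since $t-\min\{t,C_0\}\le t^2/(4C_0)$, we have $\tr K'\ge3M/4$.
Apply Theorem~\ref{thm:ri} to $K'$. If it returns an empty family, then $M=O(1)$
and a single vector suffices.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:even}]
Attach an orthonormal frame $(v_{bl})_{l\le n}$ to each $b\in\cB$. We consider two
instances with rows indexed by the pairs $(b,l)$. In either one, suppose that at
most half of the weights are nonzero. Put $\delta_{bl}=w_{bl}-1$ and
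$z_b=\sum_l\delta_{bl}v_{bl}$. Then $\sum_b\norm{z_b}^2\ge|\cB|n/2$. Since
$K\succeq cI$, some $x\in\cB$ satisfies
$\norm{\sum_b\ip bx^{p-1}z_b}\gtrsim\sqrt n$. Let $y$ be the direction of this
sum, so that
\begin{equation}\label{eq:theta}
 \Theta:=\sum_{b,l}\delta_{bl}\ip bx^{p-1}\ip{v_{bl}}y\gtrsim\sqrt n .
\end{equation}
We contradict \eqref{eq:theta} using the fact that the coefficients of a
polynomial of degree $p$ are bounded by a constant times its supremum on $[-1,1]$.
A contradiction proves $m_p(k,\eps)\gtrsim Mn$. Below, $c_1$ is a small constant,
and we assume $\eps\le c_1$.

\emph{First instance.}
Let $n\le d$, and choose frames in $\R^d$ for which the supremum in
\eqref{eq:frames} is at most its expectation. Use Lemma~\ref{lem:reduce}(i) with
the rows $(b,v_{bl})\in\R^{2d}$. For $|t|\le1$, the query $(x,ty)$ has cost
$O(Mnd^{-p/2})$. Its error is a polynomial in $t$ with linear coefficient
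$p\Theta$. Thus $\sqrt n\lesssim\eps Mnd^{-p/2}$, which is false when
\begin{equation}\label{eq:first}
 \eps M\sqrt n\le c_1d^{p/2}.
\end{equation}
If $\eps\ge c_1d^{-1/2}$, take $M=d^{p/2}$ and $n=\lfloor c_1^2\eps^{-2}\rfloor$.
This gives $m_p\gtrsim k^{p/2}\eps^{-2}$. If
$c_1d^{-3/2}\le\eps\le c_1d^{-1/2}$, take $n=d$ and
$M=\lfloor c_1d^{(p-1)/2}/\eps\rfloor$. Then $d^{p/2}\le M\le d^{p/2+1}\le d^{p-1}$,
and we obtain $m_p\gtrsim k^{(p+1)/2}\eps^{-1}$.

\emph{Second instance.}
Let $M=d^{p/2}$, let $n$ be arbitrary, and take any frames in $\R^n$. Use
Lemma~\ref{lem:reduce}(ii) with the pairs $(b,v_{bl})$ and the query
$L=t\sqrt d\,yx^\top$. Row $(b,l)$ contributes
\[
 \bigl(1-2t\sqrt d\,\ip bx\ip{v_{bl}}y+t^2d\,\ip bx^2\bigr)^{p/2}.
\]
For $|t|\le1$ the total cost is $O(Mn)$. The coefficient of $t^{p-1}$ in the error
is $-pd^{(p-1)/2}\Theta$. Thus $1\lesssim\eps\sqrt{nd}$. If $\eps\le c_1d^{-1/2}$,
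this is false for $n=\lfloor c_1^2/(d\eps^2)\rfloor$, and we obtain
$m_p\gtrsim k^{p/2-1}\eps^{-2}$.

The three bounds cover the three ranges of the theorem. Adjacent expressions agree
up to constants when $\eps$ is within a constant factor of a breakpoint.
\end{proof}

\begin{remark}[Subspace embeddings]
For even $p\ge4$ and $d\ge2$, the same proofs show that the worst-case size of a
row-sampling $\ell_p$ subspace embedding in $\R^d$ is
\[
 \Theta_p\bigl(\min\{d^{p/2}\eps^{-2},\ d^{(p+1)/2}\eps^{-1},\ d^p\}\bigr).
\]
For the upper bound take $k=d-1$. Then $E=0$ and $Y=0$, so \eqref{eq:top} is the
only contribution to \eqref{eq:evengoal}. Carath\'eodory's theorem gives $d^p$. For
the lower bound, use \eqref{eq:first} over the whole range of $M$ in
Lemma~\ref{lem:riesz}.
\end{remark}

\end{document}
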